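\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[all]{xy}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\vv}{\bar{\mathfrak c}}
\newcommand*{\vvr}{\bar{\mathfrak c}^{\mathfrak{red}}}
\newcommand*{\bvr}{\mathfrak c^{\mathfrak{red}}}
\newcommand*{\ADir}{\mathsf P}
\newcommand*{\Dirac}{\mathsf D}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KU}{\mathrm{KU}}
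\newcommand*{\KX}{\mathrm{KX}}
\newcommand*{\FP}{\mathrm{FP}}
\newcommand*{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand*{\EG}{{\mathcal EG}}
\newcommand*{\Hilm}{\mathcal E}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}

\title{Equivariant co-assembly for general locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Emerson and Meyer identified the topological \(\K\)-theory of the stable
  Higson corona of a group \(G\) with \(\KK^G_*(\C,\ADir)\), where \(\ADir\)
  is the source of the Dirac morphism, assuming that \(G\) is almost totally
  disconnected and has a cocompact universal proper space.  We compute this
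  \(\K\)-theory for all second countable locally compact groups.  The first
  hypothesis is superfluous.  The second can be weakened to a
  \(\K\)-theoretic finiteness condition, which is also necessary if \(G\) has
  a dual-Dirac morphism.  It is not necessary in general: we construct
  finitely generated groups that violate it and for which both sides vanish
  with all coefficients.  Their reduced \(C^*\)-algebras have zero
  \(\K\)-homology.
\end{abstract}

\maketitle

\section{Introduction}

This article continues the study of co-assembly maps begun by Emerson and
Meyer in \cite{EM06,EM07,EM08}.  We ask for which groups the main theorem
of~\cite{EM08} is true.  All our groups are locally compact and second
countable, and all coefficient algebras are separable.

We begin with the statement of that theorem.  Let \(\EG\) be a universal
proper \(G\)-space, let \(\Dirac\in\KK^G(\ADir,\C)\) be the Dirac morphism of
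Meyer and Nest~\cite{MN}, and let \(B\) be a \(G\)-\(C^*\)-algebra.  Right
translation turns the reduced stable Higson corona \(\bvr_G(\abs G,B)\) into a
\(G\)-\(C^*\)-algebra.  The \emph{equivariant coarse co-assembly map} is the
top row of a commuting diagram
\begin{equation}
  \label{eq:square}
  \begin{gathered}
    \xymatrix@C=4em{
      \Ktop_{*+1}\bigl(G,\bvr_G(\abs G,B)\bigr) \ar[r]^-{\mu^*_B}
      \ar[d]^{\Psi_B} &
      \KX^*_G(\abs G,B) \ar[d]^{\cong} \\
      \KK^G_*(\C,B\otimes\ADir) \ar[r]^-{p_\EG^*} &
      \RKK^G_*(\EG;\C,B\otimes\ADir).
    }
  \end{gathered}
\end{equation}
Theorem~10 of~\cite{EM08} says that \(\Psi_B\) is invertible if \(G\) is
almost totally disconnected and \(\EG\) is \(G\)-compact.  The top row has
been used in later work (see \cite{EWZ,Engel}), but we know of no version of
the theorem with weaker hypotheses.

Our first result computes the top left corner of~\eqref{eq:square} for every
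group.  Call an object of \(\KK^G\) \emph{finite} if it lies in the thick
subcategory generated by the algebras \(C_0(G/H)\), where \(H\) is compact and
\(G/H\) is a smooth manifold.  One can always write \(\ADir\) as a homotopy
colimit of finite objects \(\ADir_n\).  Theorem~\ref{the:main} gives an
isomorphism
\begin{equation}
  \label{eq:colimit}
  \Ktop_{*+1}\bigl(G,\bvr_G(\abs G,B)\bigr) \cong
  \varinjlim_n \KK^G_*(\C,B\otimes\ADir_n),
\end{equation}
which turns \(\Psi_B\) into the canonical map.  As in~\cite{EM08}, we reduce
to the generators \(C_0(G/H)\).  The argument there needs \(H\) to be open,
so that \(G\) and \(H\) act continuously on the same Higson functions.  In
general they do not, and our main analytic step is to show that
\(\K\)-theory cannot see the difference.

We call \(G\) \emph{\(\K\)-finite} if the functor
\(B\mapsto\RKK^G_*(\EG;\C,B)\) commutes with countable direct sums.  It
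follows from~\eqref{eq:colimit} that \emph{\(\Psi_B\) is invertible for all
\(\K\)-finite groups}.  Every group with a \(G\)-compact \(\EG\) is
\(\K\)-finite, so total disconnectedness is not needed.  For instance, the
theorem now covers all almost connected groups and
\(\mathrm{SL}_n(\R)\times\mathrm{SL}_n(\Q_p)\).

The new hypothesis is sharp.  If \(G\) has a dual-Dirac morphism, then
\(\Psi_\C\) is surjective only if \(G\) is \(\K\)-finite.  Moreover, for an
arbitrary group,
\[
\text{\(\mu^*_\C\) is invertible}
\iff
\text{\(G\) is \(\K\)-finite and has a dual-Dirac morphism}.
\]
Both statements are part of Theorem~\ref{the:converse}.  There is a close
parallel in homotopy theory: the corona plays the role of Klein's dualising
spectrum, and \(\mu^*_B\) that of his norm map~\cite{Klein}.  Expressing
finiteness through compatibility with colimits is a classical idea
(\cite{Brown}); the analogue of \(\K\)-finiteness for the sphere spectrum is
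studied in~\cite{BDP}.

In Section~\ref{sec:finite} we compare \(\K\)-finiteness with more familiar
conditions.  It implies compact generation, and for discrete groups
\[
\text{type \(\FP\) over \(\Z\)} \implies \text{\(\K\)-finite} \implies
\text{type \(\FP\) over \(\Q\)}.
\]
Neither implication is reversible: the Bestvina--Brady group of a flag complex
is \(\K\)-finite if and only if the complex has zero reduced \(\K\)-homology.
Thus the theorem of Emerson and Meyer holds for some groups that are not even
of type \(\FP_\infty\), while it fails for \(\Q_p\), for \(\Z\wr\Z\) and for
Thompson's group~\(F\).

It remains to ask whether invertibility of all the maps \(\Psi_B\) forces
\(\K\)-finiteness when there is no dual-Dirac morphism.  The answer is
negative.  In Section~\ref{sec:vanish} we construct a finitely generated
torsion-free group \(\Gamma\) with the following property: if \(N\) is any
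countable group, then \(G=N\times(\Gamma\wr\Z)\) is not \(\K\)-finite, but
\[
\Ktop_*\bigl(G,\bvr_G(\abs G,B)\bigr)=0,\qquad
\KK^G_*(\C,B\otimes\ADir)=0,\qquad
\K^*(C^*_{\mathrm r}G)=0
\]
for all~\(B\).  We do not classify the groups without a dual-Dirac morphism
for which the maps \(\Psi_B\) are invertible; the example shows that every
countable group is a direct factor of one.

The group \(\Gamma\) contains a continuous family of expanders that starts at
a single point.  We obtain it from Osajda's small cancellation
labellings~\cite{Osajda}.  Expanders were used by Dranishnikov to obstruct
proper Lipschitz cohomology~\cite{Dranishnikov}.  Averaging over them is also
used in Engel's recent counterexample to the surjectivity of coarse
co-assembly for spaces~\cite{Engel26}, which builds on~\cite{OpenAI}.  Since
the unit has infinite order in \(\K_0(C^*_{\mathrm r}G)\), our algebras
violate the universal coefficient theorem for \(\K\)-homology.  A different
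\(C^*\)-algebra that does so appears in \cite[Theorem~4.1]{Calkin}.

\section{Preliminaries}

\subsection{The Dirac morphism and finite objects}
\label{sec:Dirac}

We use maximal tensor products and full crossed products.  For a compact
group \(H\) we write \(\K^H_*(A)=\K_*(A\rtimes H)\).

A functor from separable \(G\)-\(C^*\)-algebras to an additive category
factors through \(\KK^G\) if it is split exact, homotopy invariant and stable
(\cite{Meyer}).  Stability means that it inverts the inclusions
\(A\otimes\Comp(\Hils_1)\to A\otimes\Comp(\Hils_1\oplus\Hils_2)\) for non-zero
separable \(G\)-Hilbert spaces.  For functors to Abelian groups, homotopy
invariance follows from the other two properties (\cite{Higson}).  Every
morphism in \(\KK^G\) is a product of equivariant \(*\)-homomorphisms and
inverses of such.  Hence a natural transformation between two of these
functors is automatically natural on \(\KK^G\).

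A compact subgroup \(H\subseteq G\) is \emph{smooth} if \(G/H\) is a smooth
manifold.  In that case \(G/H\) carries an invariant Riemannian metric.  We
need the following results of Meyer and Nest.

\begin{theorem}[\cite{MN}]
  \label{the:MN}
  The Dirac morphism \(\Dirac\in\KK^G(\ADir,\C)\) has these properties.
  \begin{enumerate}
  \item It is invertible in \(\KK^H\) for all compact \(H\subseteq G\), and
    \(1_\ADir\otimes\Dirac\) is invertible in \(\KK^G\).
  \item \(\Ktop_*(G,A)\cong\K_*\bigl((A\otimes\ADir)\rtimes G\bigr)\).
  \item There is a natural isomorphism
    \(\RKK^G_*(\EG;\C,A)\cong\KK^G_*(\ADir,A)\), which turns \(p_\EG^*\) into
    the map \(x\mapsto x\circ\Dirac\).
  \item \(\ADir\) lies in the localising subcategory generated by the algebras
    \(C_0(G/H)\) for smooth compact subgroups~\(H\).
  \end{enumerate}
\end{theorem}

For~(d), see Sections 6 and~9 of~\cite{MN}.  It implies that the maximal and
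minimal tensor products with \(\ADir\) agree in \(\KK^G\).  Following
\cite{EM07,EM08}, we take~(b) as the definition of \(\Ktop\) for non-separable
algebras.  A \emph{dual-Dirac morphism} is a class \(\eta\in\KK^G(\C,\ADir)\)
with \(\eta\circ\Dirac=1_\ADir\).

\begin{definition}
  An object of \(\KK^G\) is \emph{finite} if it belongs to the thick
  subcategory generated by the algebras \(C_0(G/H)\) for smooth compact~\(H\).
  The group \(G\) is \emph{\(\K\)-finite} if \(\RKK^G_*(\EG;\C,-)\) commutes
  with countable direct sums.
\end{definition}

Let \(V\) be the tangent space of \(G/H\) at the base point.  Poincar\'e
duality for \(G/H\) (see \cite{Kasparov,EM10}) gives
\begin{equation}
  \label{eq:PD}
  \KK^G_*\bigl(C_0(G/H),B\bigr)\cong\K^H_*\bigl(C_0(V)\otimes B\bigr).
\end{equation}
Therefore, if \(A\) is finite, the functor \(\KK^G_*(A,-)\) has countable
values and commutes with countable direct sums.

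The homotopy colimit of a sequence \((A_n)\) in \(\KK^G\) is the cone of the
endomorphism \(1-\text{shift}\) of \(\bigoplus A_n\).  A homological functor
\(F\) that commutes with countable direct sums maps it to
\(\varinjlim F(A_n)\).

\begin{lemma}
  \label{lem:finite}
  The object \(\ADir\) is the homotopy colimit of a sequence of finite
  objects~\(\ADir_n\).  It is finite if and only if \(G\) is \(\K\)-finite.
  This is the case if \(\EG\) has a \(G\)-compact model.
\end{lemma}

\begin{proof}
  The union of the localising subcategories generated by countable sets of
  generators is localising.  So \(\ADir\) lies in the localising subcategory
  generated by a countable set \(\mathcal S\) of finite objects, which we take
  to be closed under suspension.

  Starting from \(\ADir_0=0\), we construct compatible morphisms
  \(\ADir_n\to\ADir\) by steps of two kinds.  Given \(R\to\ADir\) with
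  \(R\in\mathcal S\), we may put \(\ADir_{n+1}=\ADir_n\oplus R\).  Given
  \(R\to\ADir_m\) with \(R\in\mathcal S\) and \(m\le n\) that becomes zero in
  \(\ADir\), we may let \(\ADir_{n+1}\) be the cone of \(R\to\ADir_n\).  Each
  stage presents only countably many such morphisms, so a diagonal
  enumeration treats them all.  Then
  \(\varinjlim\KK^G_*(R,\ADir_n)\cong\KK^G_*(R,\ADir)\) for all
  \(R\in\mathcal S\).  The cone of the resulting morphism from the homotopy
  colimit to \(\ADir\) is orthogonal to \(\mathcal S\) and lies in the
  localising subcategory generated by~\(\mathcal S\).  Hence it vanishes.

  If \(\ADir\) is finite, then \(G\) is \(\K\)-finite by
  Theorem~\ref{the:MN}(c).  If \(G\) is \(\K\)-finite, then
  \(\KK^G(\ADir,\ADir)=\varinjlim\KK^G(\ADir,\ADir_n)\), so \(\ADir\) is a
  retract of some~\(\ADir_n\).  Finally, if \(\EG\) is \(G\)-compact, then
  \(\RKK^G_*(\EG;\C,B)\cong\K_*(C_0(\EG,B)\rtimes G)\) by \cite{EM07,EM09},
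  and this commutes with direct sums.
\end{proof}

\subsection{The corona of a group}
\label{sec:corona}

Put \(\Hils_G\defeq L^2G\otimes\ell^2\N\) and
\(B_{\mathrm s}\defeq B\otimes\Comp(\Hils_G)\).  Consider the bounded
norm-continuous functions \(f\colon G\to\Mult(B_{\mathrm s})\) that are
constant modulo \(B_{\mathrm s}\) and have \emph{vanishing variation}:
\[
\lim_{x\to\infty}\,\sup_{g\in K}\,\norm{f(gx)-f(x)}=0
\qquad\text{for all compact \(K\subseteq G\)}.
\]
They carry two commuting actions of~\(G\),
\[
(\lambda_gf)(x)\defeq f(g^{-1}x),\qquad (\rho_gf)(x)\defeq g\cdot f(xg).
\]
The first is continuous, while the second need not be.  Let \(L\) be either
\(G\) or a compact subgroup.  We write \(\vvr_L(B)\) for the algebra of those
\(f\) on which \(\rho|_L\) is continuous, and \(\vv_L(B)\) for its ideal of
\(B_{\mathrm s}\)-valued functions.  There is an extension
\begin{equation}
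  \label{eq:extension}
  J\rightarrowtail\vvr_L(B)\twoheadrightarrow\bvr_L(B),
  \qquad J\defeq C_0(G,B_{\mathrm s}),
\end{equation}
whose quotient is the corona denoted \(\bvr_L(\abs G,B)\) in~\cite{EM08}.  The
action \(\lambda\) is trivial on this quotient.  Crossed products, fixed point
algebras and \(\K^H_*\) of these algebras always refer to~\(\rho\), and their
Kasparov groups refer to~\(\lambda\).

Let \(E\) be any of these algebras and let \(H\subseteq L\) be compact.  Then
\(E^H\) is a full corner in \(E\rtimes H\), so that
\begin{equation}
  \label{eq:fixed}
  \K_*(E^H)\cong\K^H_*(E).
\end{equation}
Indeed, an equivariant unitary \(\Hils_G\otimes L^2G\cong\Hils_G\) gives
multipliers \(v_\xi\) of \(E\) for \(\xi\in L^2G\) with
\(v_\xi^*v_\zeta=\langle\xi,\zeta\rangle\) and \(\rho_gv_\xi=v_{g\xi}\).  Any
irreducible representation \(W\) of \(H\) occurs in \(L^2G\).  If \((\xi_i)\)
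is an orthonormal basis of \(W\), then \(w=\sum v_{\xi_i}^*\otimes\xi_i\) is
invariant and \(ww^*=1\).  This shows that \(E^H\) is full in
\((E\otimes\Comp(L^2H))^H\cong E\rtimes H\).

\subsection{From the corona to Kasparov theory}

Let \(I\rightarrowtail E\twoheadrightarrow Q\) be an extension of
\(G\)-\(C^*\)-algebras with \(I\) separable and with trivial action on~\(Q\).
A lifting of a unitary or a projection over \(Q\) defines an even or odd
Kasparov cycle over~\(I\).  This gives a map
\[
\psi\colon\K_{*+1}(Q)\to\KK^G_*(\C,I).
\]
Like the usual boundary map, it is natural for morphisms of extensions and
commutes with suspension up to sign.  Tensor~\eqref{eq:extension} for \(L=G\)
with a \(G\)-\(C^*\)-algebra \(A\) and take crossed products, letting
\(\lambda\) act trivially on~\(A\).  The ideal \((J\otimes A)\rtimes G\) is
equivariantly isomorphic to \(\Comp(L^2G)\otimes B_{\mathrm s}\otimes A\) with
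the diagonal action.  So \(\psi\) becomes a map
\[
\Psi^{B,A}\colon\K_{*+1}\bigl((\bvr_G(B)\otimes A)\rtimes G\bigr)
\to\KK^G_*(\C,B\otimes A),
\]
and \(\Psi_B\defeq\Psi^{B,\ADir}\).

This construction and the commutativity of~\eqref{eq:square} are
\cite[Lemma~7]{EM08}, which holds for all groups.  The right vertical map is
also invertible for all groups: the Rips complex of \(\abs G\) is a model for
\(\EG\), and \(\RKK^G_*(\EG;\C,A)\) is the \(\K\)-theory of the
\(\sigma\)-\(C^*\)-algebra \(\varprojlim C_0(Y,A)\rtimes G\), where \(Y\) runs
through the \(G\)-compact subsets of \(\EG\) (see \cite{EM07,EM09}).  Using
Theorem~\ref{the:MN}(c), we may therefore write
\begin{equation}
  \label{eq:mu}
  \mu^*_B(\alpha)=\Psi_B(\alpha)\circ\Dirac\in\KK^G_*(\ADir,B\otimes\ADir).
\end{equation}
Elements in the range of \(\mu^*_\C\) are called \emph{boundary classes}.

The next isomorphism is due to Emerson and Meyer~\cite{EM07}.  We recall the
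argument because we need to know that it is given by~\(\psi\).

\begin{lemma}
  \label{lem:compact}
  For every compact subgroup \(H\subseteq G\), the map
  \[
  \psi\colon\K_{*+1}\bigl(\bvr_H(B)\rtimes H\bigr)\to\KK^G_*(\C,J\rtimes H)
  \]
  is bijective.
\end{lemma}

\begin{proof}
  We may replace the crossed products by their full corners of fixed points.
  A multiplier \(F\) of \(J^H=\Ind_H^GB_{\mathrm s}\) lies in \(\vvr_H(B)^H\)
  if and only if \(g\mapsto\lambda_gF-F\) is a continuous function
  \(G\to J^H\).  Any countably generated equivariant Hilbert module over
  \(J^H\) is induced from \(H\).  Hence it is absorbed by the module \(J^H\),
  by the stabilisation theorem for compact groups.  After adding a degenerate
  cycle, every cycle thus comes from a unitary or projection in
  \(\bvr_H(B)^H\).  Homotopy of cycles is generated by operator homotopy,
  unitary equivalence and addition of degenerate cycles (\cite{BS}).  Operator
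  homotopies give paths in \(\bvr_H(B)^H\).  The other two operations only
  involve \(\lambda\)-invariant multipliers.  These form the algebra
  \(\Mult(B_{\mathrm s})^H\), whose \(\K\)-theory vanishes by an Eilenberg
  swindle.  So we get a well-defined inverse of~\(\psi\).
\end{proof}

\section{Continuity of the action on the corona}

In this section we compare \(\bvr_G(B)\) and \(\bvr_H(B)\) for a smooth
compact subgroup~\(H\).  An \(H\)-invariant Higson function spreads out to a
\(G\)-invariant family over \(G/H\).  We will cut this family off by a Bott
class and then integrate it with a Dirac operator.  The integration requires
the following lemma.

\begin{lemma}
  \label{lem:functor}
  For \(L\in\{G,H\}\), the functor
  \(\Phi_L(B)\defeq\K^H_*\bigl(\vv_L(B)\bigr)\) on separable
  \(G\)-\(C^*\)-algebras factors through \(\KK^G\).
\end{lemma}

\begin{proof}
  It is split exact because an equivariant splitting may be applied to
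  functions pointwise.  By Fell absorption, there is an equivariant isometry
  of \((\Hils_1\oplus\Hils_2)\otimes\Hils_G\) onto its summand
  \(\Hils_1\otimes\Hils_G\).  Thus \(\vv_L(B\otimes\Comp(\Hils_1))\) is the
  corner of \(\vv_L(B\otimes\Comp(\Hils_1\oplus\Hils_2))\) cut out by the
  range projection of an invariant isometric multiplier.  Such a corner is
  full, so \(\Phi_L\) is stable.  Now use the criterion
  in~\S\ref{sec:Dirac}.
\end{proof}

\begin{proposition}
  \label{pro:continuity}
  If \(H\) is a smooth compact subgroup of \(G\), then the inclusion
  \(\bvr_G(B)\to\bvr_H(B)\) induces an isomorphism on \(\K^H_*\).
\end{proposition}

\begin{proof}
  Let \(M_L\subseteq\Mult(B_{\mathrm s})\) be the algebra of \(L\)-continuous
  multipliers.  If \(f\in\vvr_L(B)\), then \(f(1)\in M_L\) because
  \[
  \norm{g\cdot f(1)-f(1)}\le\norm{f(1)-f(g)}+\norm{\rho_gf-f}.
  \]
  Conversely, elements of \(M_L\) give constant functions in \(\vvr_L(B)\).
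  Hence there is an equivariant isomorphism
  \(\vvr_L(B)/\vv_L(B)\cong M_L/B_{\mathrm s}\).  Infinite repetition
  preserves \(M_L\), so \(\K^H_*(M_L)=0\).  By the Five Lemma
  and~\eqref{eq:extension}, it is enough to invert the map
  \(i\colon\Phi_G(B)\to\Phi_H(B)\).

  Let \(\pi\colon Z\to G/H\) be the tangent bundle and let
  \(d\in\KK^G(C_0(Z),\C)\) be the class of its Dolbeault operator.  Let
  \(U\subseteq G/H\) be a small, relatively compact geodesic ball around the
  base point.  The exponential map provides an \(H\)-equivariant contraction
  \(u\mapsto tu\), \(t\in[0,1]\), of~\(U\).  The Bott class
  \(b\in\K^H_0(C_0(TU))\), extended by zero to \(Z\), satisfies
  \(d_*(b)=1\in\K^H_0(\C)\).

  The maps \(\vv_L(B)\otimes A\to\vv_L(B\otimes A)\) give exterior products
  \(\Phi_L(B)\times\K^H_0(A)\to\Phi_L(B\otimes A)\).  They are natural in
  \(A\) for \(*\)-homomorphisms, and hence on \(\KK^G\) by
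  Lemma~\ref{lem:functor}.  Therefore,
  \begin{equation}
    \label{eq:Bott}
    (1_B\otimes d)_*(x\times b)=x\qquad\text{for all \(x\in\Phi_L(B)\)}.
  \end{equation}
  For the same reason, \(i\) commutes with \((1_B\otimes d)_*\).

  Put \(F_L\defeq\vv_L(B)^H\), so that \(\Phi_L(B)=\K_*(F_L)\)
  by~\eqref{eq:fixed}.  For \(f\in F_H\) and \(y=gH\) let
  \(f_y\defeq\rho_gf\).  The function \((x,y)\mapsto f_y(x)\) is jointly
  continuous.  Its variation in \(x\) vanishes at infinity uniformly for \(y\)
  in a compact set, because
  \(\norm{f_{gH}(kx)-f_{gH}(x)}=\norm{f(kxg)-f(xg)}\).  For \(a\in C_0(TU)\)
  and \(t\in[0,1]\), define
  \[
  \theta_t(f\otimes a)(x)(z)\defeq a(z)\,f_{t\pi(z)}(x),
  \qquad x\in G,\ z\in TU,
  \]
  and extend by zero to \(z\in Z\).  This is a continuous function
  \(G\to C_0(Z,B_{\mathrm s})\) of vanishing variation.  The
  \(*\)-homomorphisms \(\theta_t\) on \(F_H\otimes C_0(TU)\) are
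  \(H\)-equivariant and have three further properties.
  \begin{enumerate}
  \item The range of \(\theta_1\) lies in \(\vv_G(B\otimes C_0(Z))\).  Indeed,
    \(\rho_gf_y=f_{gy}\), so applying \(\rho_g\) to \(\theta_1(f\otimes a)\)
    merely replaces \(a\) by its translate \(ga\in C_0(Z)\).
  \item The family \((\theta_t)\) is a \(*\)-homomorphism into
    \(\vv_H(B\otimes C_0(Z\times[0,1]))\).  This follows from the uniformity
    noted above and from \(H\)-equivariance.
  \item On \(F_G\otimes C_0(TU)\), the family \((\theta_t)\) is a homotopy of
    \(*\)-homomorphisms into \(\vv_G(B)\otimes C_0(Z)\).  Indeed, for
    \(f\in F_G\) the map \(y\mapsto f_y\in\vv_G(B)\) is norm-continuous.
  \end{enumerate}
  By~(a), we may define
  \[
  \sigma\colon\Phi_H(B)=\K_*(F_H)\to\Phi_G(B),\qquad
  \sigma(x)\defeq(1_B\otimes d)_*(\theta_1)_*(x\otimes b).
  \]
  In computing \(i\sigma\) we may replace \(\theta_1\) by \(\theta_0\),
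  by~(b) and the homotopy invariance of~\(\Phi_H\).  In computing \(\sigma i\)
  we may do the same by~(c).  Since \((\theta_0)_*(x\otimes b)=x\times b\),
  both composites are the identity by~\eqref{eq:Bott}.
\end{proof}

\section{Computation of the domain of the co-assembly map}

We can now treat the generators, and through them the Dirac morphism.  There
is no hypothesis on \(G\) in this section.

\begin{lemma}
  \label{lem:Psi-finite}
  The map \(\Psi^{B,A}\) is bijective for every finite object~\(A\).
\end{lemma}

\begin{proof}
  As functors of \(A\), its source and target are homological on \(\KK^G\);
  for the source, use the exactness of maximal tensor products and full
  crossed products.  The map is natural and compatible with suspension.  Hence
  the objects for which it is bijective form a thick subcategory, and we may
  assume \(A=C_0(G/H)\) with \(H\) smooth and compact.

  Green's imprimitivity bimodule between \((E\otimes C_0(G/H))\rtimes G\) and
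  \(E\rtimes H\) is a completion of \(C_c(G,E)\) and is functorial in~\(E\).
  Apply it to the three algebras in~\eqref{eq:extension} with \(L=G\).  The
  linking algebras form an extension on whose quotient \(\lambda\) acts
  trivially.  By naturality of \(\psi\), the map \(\Psi^{B,A}\) is thus
  equivalent to the composite
  \[
  \K_{*+1}\bigl(\bvr_G(B)\rtimes H\bigr)\to
  \K_{*+1}\bigl(\bvr_H(B)\rtimes H\bigr)\xrightarrow{\psi}
  \KK^G_*(\C,J\rtimes H).
  \]
  It is bijective by Proposition~\ref{pro:continuity} and
  Lemma~\ref{lem:compact}.
\end{proof}

\begin{theorem}
  \label{the:main}
  Let \(G\) be a second countable locally compact group, and write \(\ADir\)
  as a homotopy colimit of finite objects~\(\ADir_n\).  For all \(B\in\KK^G\)
  there is a natural isomorphism
  \[
  \Ktop_{*+1}\bigl(G,\bvr_G(\abs G,B)\bigr)\cong
  \varinjlim_n\KK^G_*(\C,B\otimes\ADir_n),
  \]
  under which \(\Psi_B\) is induced by the morphisms \(\ADir_n\to\ADir\).

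  If \(G\) is \(\K\)-finite, in particular if \(\EG\) is \(G\)-compact, then
  \(\Psi_B\) is invertible for all~\(B\), and the two rows
  of~\eqref{eq:square} are equivalent.
\end{theorem}

\begin{proof}
  The homological functor
  \(F(A)\defeq\K_{*+1}\bigl((\bvr_G(B)\otimes A)\rtimes G\bigr)\) commutes
  with countable direct sums.  Hence \(F(\ADir)=\varinjlim F(\ADir_n)\).  Now
  use Lemma~\ref{lem:Psi-finite} and the naturality of \(\Psi^{B,A}\) in~\(A\).
  If \(G\) is \(\K\)-finite, then Lemma~\ref{lem:Psi-finite} applies to
  \(\ADir\) itself by Lemma~\ref{lem:finite}.
\end{proof}

\begin{theorem}
  \label{the:converse}
  The following are equivalent for any second countable locally compact
  group~\(G\):
  \begin{enumerate}
  \item \(\mu^*_B\) is invertible for all~\(B\);
  \item the unit of \(\RKK^G_0(\EG;\C,\C)\cong\KK^G(\ADir,\ADir)\) is a
    boundary class;
  \item \(G\) has a dual-Dirac morphism and is \(\K\)-finite;
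  \item \(G\) has a dual-Dirac morphism and \(\Psi_\C\) is surjective.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Clearly, (a) implies~(b).  Theorem~\ref{the:main} shows that (c)
  implies~(d), and \eqref{eq:mu} shows that (d) implies~(b).

  Assume~(b), say \(\mu^*_\C(\alpha)=1_\ADir\).  By~\eqref{eq:mu},
  \(\eta\defeq\Psi_\C(\alpha)\) is a dual-Dirac morphism.  It factors through
  some \(\ADir_n\) by Theorem~\ref{the:main}.  So does
  \(1_\ADir=\eta\circ\Dirac\).  Thus \(\ADir\) is finite, and (c) holds.

  Assume~(c), let \(\eta\) be a dual-Dirac morphism, and put
  \(\gamma\defeq\Dirac\circ\eta\).  Since \(1_\ADir\otimes\Dirac\) is
  invertible, \(1_\ADir\otimes\gamma\) is the identity.  For
  \(x\in\KK^G_*(\C,B\otimes\ADir)\) we get
  \(x=(1_{B\otimes\ADir}\otimes\gamma)\circ x=x\circ\Dirac\circ\eta\).  Hence
  composition with \(\eta\) is inverse to composition with \(\Dirac\).  Since
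  \(\Psi_B\) is invertible, \eqref{eq:mu} gives~(a).
\end{proof}

If \(G\) has a dual-Dirac morphism and is not \(\K\)-finite, then for
\(B=\C\) the bottom row of~\eqref{eq:square} is invertible and the top row is
not surjective.  So no other choice of vertical maps can make the rows
equivalent.

\section{K-finiteness and the classical finiteness conditions}
\label{sec:finite}

To apply these theorems, we need to recognise \(\K\)-finite groups.

\begin{proposition}
  \label{pro:generated}
  A \(\K\)-finite group is compactly generated.
\end{proposition}

\begin{proof}
  Write \(G\) as an increasing union of compactly generated open
  subgroups~\(G_n\).  A map \(X\to Y\) of countable discrete \(G\)-spaces
  induces a class in \(\KK^G(C_0(X),C_0(Y))\), by letting \(C_0(X)\) act on
  the \(\ell^2\)-spaces of the fibres.  If \(H\) is compact, then each
  \(H\)-orbit in \(G/G_n\) is finite, so it is mapped to the base point of
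  \(G/G_m\) for large~\(m\).  By~\eqref{eq:PD}, it follows that
  \(\varinjlim\KK^G_*(A,C_0(G/G_n))\cong\KK^G_*(A,\C)\) for
  \(A=C_0(G/H)\), and hence for all finite~\(A\).  Thus \(\Dirac\) factors
  through some \(C_0(G/G_n)\).  Apply the functor \(\K_0\), with values in
  \(G\)-modules, which inverts~\(\Dirac\).  We find that the augmentation
  \(\Z[G/G_n]\to\Z\) splits equivariantly.  This forces \(G=G_n\).
\end{proof}

Now let \(G\) be discrete.  The \(\K\)-theory spectrum \(\mathbf K(A)\) of a
\(G\)-\(C^*\)-algebra is a \(\KU\)-module with a \(G\)-action, that is, a
module over \(\KU[G]\).  By the universal property of \(\KK^G\), this defines
an exact functor from \(\KK^G\) to the derived category of \(\KU[G]\)
(compare~\cite{BEL}).  It preserves countable direct sums, maps \(C_0(G/H)\)
to \(\KU[G/H]\), and maps both \(\C\) and \(\ADir\) to \(\KU\) with the
trivial action.  We write \([-,-]_*\) for morphisms in this derived category.
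A module is \emph{perfect} if it lies in the thick subcategory generated by
\(\KU[G]\).

\begin{proposition}
  \label{pro:FP}
  Let \(G\) be a countable discrete group.
  \begin{enumerate}
  \item If \(G\) is torsion-free, then it is \(\K\)-finite if and only if
    \(\KU\) is a perfect \(\KU[G]\)-module.
  \item If \(G\) is of type \(\FP\) over \(\Z\), then it is \(\K\)-finite.
  \item If \(G\) is \(\K\)-finite, then it is of type \(\FP\) over \(\Q\).
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) If \(\ADir\) is finite, then \(\mathbf K(\ADir)\simeq\KU\) is perfect.
  For the converse, note that
  \(\KK^G_*(A,B)\to[\mathbf K(A),\mathbf K(B)]_*\) is bijective for
  \(A=C_0(G)\), where both sides are \(\K_*(B)\).  By
  Theorem~\ref{the:MN}(d), it is bijective for \(A=\ADir\).  So
  \(\KK^G_*(\ADir,B)\cong[\KU,\mathbf K(B)]_*\), which commutes with direct
  sums if \(\KU\) is perfect.

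  (b) Such a group is torsion-free.  The homotopy fixed point spectral
  sequence computes \([\KU,\mathbf K(B)]_*\) from \(H^p(G,\K_q(B))\).  It has
  finitely many non-zero columns, and each commutes with direct sums.

  (c) The module \(\KU\) lies in the thick subcategory generated by the
  \(\KU[G/H]\) for finite~\(H\).  For a \(\Q G\)-module \(M\) with
  Eilenberg--Mac\,Lane spectrum \(\mathrm HM\), we have
  \(\KU\wedge\mathrm HM\simeq\prod_{n\in\Z}\Sigma^{2n}\mathrm HM\), naturally
  in~\(M\).  The functor \(M\mapsto[Y,\KU\wedge\mathrm HM]_*\) commutes with
  filtered colimits for \(Y=\KU[G/H]\), where it is \(M^H\) in even degrees
  and zero in odd degrees.  Hence it does so for \(Y=\KU\).  This says that
  \(\prod_{n\ge0}H^n(G,-)\) commutes with filtered colimits of
  \(\Q G\)-modules.  So does each factor, and \(G\) is of type \(\FP_\infty\)
  over \(\Q\) by~\cite{Brown}.  If its rational cohomological dimension were
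  infinite, there would be non-zero classes \(x_n\in H^n(G,M_n)\) for
  all~\(n\).  Then \((x_n)\in\prod_nH^n(G,\bigoplus_kM_k)\) would not come
  from any finite partial sum, a contradiction.
\end{proof}

\begin{example}
  The groups \(\Q_p\) and \(\Z\wr\Z\) are amenable, and Thompson's group \(F\)
  has the Haagerup property (\cite{Farley}).  So they have dual-Dirac
  morphisms by~\cite{HK}.  The first is not compactly generated, and the
  others contain \(\Z^n\) for all~\(n\).  Hence none is \(\K\)-finite, and
  \(\Psi_\C\) is not surjective for any of them.
\end{example}

Let \(L\) be a non-empty finite flag complex with vertex set~\(V\).  Let
\(T_L\subseteq(\R/\Z)^V\) be the union of the coordinate tori that belong to
simplices of~\(L\), and put
\[
W\defeq\Bigl\{(x,t)\in T_L\times\R \Bigm| \sum_v x_v\equiv t \bmod 1\Bigr\}.
\]
This is a non-positively curved cube complex with one vertex at each integer
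height~\(t\).  Its fundamental group \(G_L\) is the \emph{Bestvina--Brady
group} of~\(L\).  It acts properly on a CAT(0) cube complex, so it has a
dual-Dirac morphism by~\cite{HK}.  Let \(W_I\) be the part of \(W\) with
height in an interval~\(I\).  By the Morse theory of~\cite{BB}, enlarging
\(I\) changes \(W_I\), up to homotopy, by coning off the descending or
ascending links of the new vertices, and these links are copies of~\(L\).  The
same holds in the universal covering.

\begin{theorem}
  \label{the:BB}
  The group \(G_L\) is \(\K\)-finite if and only if the reduced
  \(\K\)-homology \(\widetilde\K_*(L)\) vanishes.  Hence this condition is
  also equivalent to the invertibility of \(\Psi_\C\), and to that of
  \(\mu^*_\C\), for~\(G_L\).
\end{theorem}

\begin{proof}
  We use \(\K\)-homology with compact supports.  Suppose that
  \(\widetilde\K_*(L)=0\).  Let \(Y\) be the level set of height \(1/2\) in
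  the universal covering of~\(W\).  That covering is contractible and arises
  from \(Y\) by coning off copies of~\(L\).  Therefore
  \(\KU\wedge Y_+\to\KU\) is an equivalence.  Since \(Y\) is a free cocompact
  \(G_L\)-complex, \(\KU\) is perfect, and Proposition~\ref{pro:FP}(a)
  applies.

  Conversely, if \(\ADir\) is finite, then
  \(\K_*(W)\cong\K_*(\ADir\rtimes G_L)\) is finitely generated.  So is
  \(\K_*(W,W_{1/2})\), because \(W_{1/2}\) is a finite complex.  For
  \(k\ge1\), realise the cone on \(L\) as the set of \(y\in[0,\infty)^V\)
  supported in a simplex with \(\sum y_v\le k-1/2\).  The map
  \(y\mapsto(-y,k-\sum y_v)\) sends its base to \(W_{1/2}\), and near the apex
  it parametrises the descending cone of the vertex of height~\(k\).  Hence it
  splits the map
  \[
  \K_*\bigl(W_{[1/2,k+1/2]},W_{1/2}\bigr)\to
  \K_*\bigl(W_{[1/2,k+1/2]},W_{[1/2,k-1/2]}\bigr)\cong\widetilde\K_{*-1}(L).
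  \]
  By induction,
  \(\K_*(W_{[1/2,\infty)},W_{1/2})\cong\bigoplus_{k\ge1}\widetilde\K_{*-1}(L)\).
  This is a direct summand of the finitely generated group
  \(\K_*(W,W_{1/2})\), so \(\widetilde\K_*(L)=0\).  The last assertion follows
  from Theorems \ref{the:main} and~\ref{the:converse}.
\end{proof}

\begin{example}
  By~\cite{BB}, \(G_L\) is finitely presented if \(L\) is simply connected,
  and it is of type \(\FP_\infty\), or \(\FP\), over a ring exactly when \(L\)
  is acyclic over that ring.  Adams constructed a map \(\Sigma^dM\to M\) with
  \(d>0\), for a simply connected mod~\(p\) Moore space \(M\), that is an
  isomorphism in \(\K\)-theory (\cite{Adams}).  Let \(L\) be homotopy
  equivalent to its cone.  Then \(\widetilde\K_*(L)=0\), but \(L\) is not
  acyclic.  So \(G_L\) is finitely presented and \(\K\)-finite, but not of
  type \(\FP_\infty\).  If instead \(L\) is the suspension of \(\R P^2\), then
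  \(G_L\) is finitely presented, has a finite-dimensional classifying space
  and is of type \(\FP\) over \(\Q\), but it is not \(\K\)-finite.
\end{example}

\section{Groups without boundary classes}
\label{sec:vanish}

We now show that the dual-Dirac morphism cannot be dropped from the
equivalence of (c) and~(d) in Theorem~\ref{the:converse}.

\subsection{A path of expanders in a group}

We use two results on labelled graphs.  A labelling orients the edges and
assigns letters to them.  It is \emph{reduced} if a path is determined by its
initial vertex and the word read along it.  A \emph{piece} is a
non-backtracking path whose word is also read along some other path.

The first result is \cite[Theorem~2.7]{Osajda}.  Let \(0<\kappa\le1/6\), and
let \((\Theta_j)\) be a sequence of finite connected graphs of bounded degree,
with girths \(g_j\) and diameters \(O(g_j)\), such that
\(1<\lfloor\kappa g_j\rfloor<\lfloor\kappa g_{j+1}\rfloor\).  Then
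\(\bigsqcup\Theta_j\) has a reduced labelling by a finite set in which all
pieces in \(\Theta_j\) are shorter than~\(\kappa g_j\).

The second is \cite[Theorem~2.18 and Lemma~4.1]{Gruber}.  Let \(T\) be a
connected, possibly infinite graph with a reduced labelling by a finite set.
Suppose that every piece in a simple cycle of length \(\ell\) is shorter than
\(\ell/6\).  Then the group generated by the letters, with the words on closed
paths as relations, is torsion-free, and \(T\) injects into its Cayley graph.

For a probability measure \(\nu\), let
\(\Var_\nu f\defeq\int\abs{f-\int f\,d\nu}^2\,d\nu\).

\begin{proposition}
  \label{pro:path}
  There are a torsion-free group \(\Gamma\) with a finite symmetric generating
  set \(S\), a constant \(C\), and an \(\ell^1\)-continuous path
  \((\nu_t)_{t\ge0}\) of finitely supported probability measures on \(\Gamma\)
  such that \(\nu_0=\delta_1\), \(\lim_{t\to\infty}\norm{\nu_t}_\infty=0\),
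  and
  \begin{equation}
    \label{eq:Poincare}
    \Var_{\nu_t}f\le C\sum_{x\in\Gamma}\nu_t(x)\sum_{s\in S}\abs{f(xs)-f(x)}^2
  \end{equation}
  for all \(t\ge0\) and \(f\colon\Gamma\to\C\).
\end{proposition}

\begin{proof}
  First we build a graph.  Let \(X_0\) be a point.  For \(n\ge1\) let \(X_n\)
  be the Cayley graph of \(\mathrm{SL}_2(\Z/3^n)\) with respect to
  \(\bigl(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\bigr)\) and its
  transpose.  It is \(4\)-regular with \(24\cdot27^{n-1}\) vertices.  These
  matrices freely generate a subgroup of finite index in
  \(\mathrm{SL}_2(\Z)\).  So the \(X_n\) have a uniform spectral gap by
  Selberg's theorem (see~\cite{Lubotzky}), and their diameters are \(O(n)\).
  A word of length \(\ell\) has norm at most \(3^\ell\), so the girth of
  \(X_n\) is at least~\(n\).

  Suppose that \(X_0,\dotsc,X_{n-1}\) have been joined.  Add \(X_n\), and run
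  through the vertices \(x\in X_{n-1}\).  Join each by an edge to a vertex
  \(x^+\in X_n\) that has not been used yet and whose distance from \(x\) in
  the current graph exceeds~\(n\).  This is possible: all degrees stay at
  most~\(6\), so a ball of radius \(n\) has at most \(7^n\) vertices, whereas
  at least \(23\cdot27^{n-1}\) vertices are unused.  Let \(T\) be the
  resulting infinite connected graph, and call \(X_n\) its \(n\)th level.  A
  simple cycle whose highest level is \(n\) has length at least~\(n\).  Indeed,
  either it lies in \(X_n\), or we may consider the last edge \(xx^+\) in it
  that was added.

  Next we label~\(T\).  Let \(\Theta_j\) be the subgraph spanned by the levels
  \(2^j,\dotsc,2^{j+2}\).  It is connected, its girth \(g_j\) is at least
  \(2^j\), and its girth and diameter are at most \(c2^j\) for some constant
  \(c\ge1\).  Put \(\kappa\defeq1/(8c)\).  Choose \(j_0\) with
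  \(\kappa2^{j_0}\ge2\) and \(M\ge3\) with \(2^M\ge2c\).  The graphs
  \(\Theta_j\) with \(j\ge j_0\) in a fixed residue class modulo \(M\) are
  disjoint and satisfy Osajda's hypotheses.  This gives \(M\) partial
  labellings of \(T\), which we extend by a blank symbol.  Choose also an
  orientation and a proper edge colouring of \(T\) by finitely many colours,
  such that each edge meeting a level \(n\le2^{j_0+1}\) has a colour of its
  own.  Label each edge by the tuple of these \(M+1\) labels.  This labelling
  is reduced.

  We claim that a piece \(p\) of positive length that starts at level \(n\) is
  shorter than~\(n/6\).  By the choice of colours, \(n>2^{j_0+1}\).  Pick
  \(j\ge j_0\) with \(3\cdot2^{j-1}\le n<3\cdot2^j\).  If \(p\) has length at
  least \(n/6\), then it has an initial segment of length \(2^{j-2}\).  This
  segment stays in \(\Theta_j\) and is longer than~\(\kappa g_j\).  Any path
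  with the same word lies in some \(\Theta_{j'}\) with
  \(j'\equiv j\bmod M\), since the relevant entries are not blank.  So it
  equals the segment.  As the labelling is reduced, \(p\) is not a piece, which
  proves the claim.  A simple cycle of length \(\ell\) only meets levels
  \(n\le\ell\), so its pieces are shorter than~\(\ell/6\).  Gruber's results
  now embed \(T\) in the Cayley graph of a torsion-free group \(\Gamma\) with
  finite symmetric generating set~\(S\).  We may assume \(X_0=\{1\}\).

  Finally, let \(u_n\) be the uniform probability measure on \(X_n\), and put
  \[
  \nu_{n+\theta}\defeq(1-\theta)u_n+\theta u_{n+1}
  \qquad\text{for \(\theta\in[0,1]\)}.
  \]
  Given \(f\), let \(a_n\defeq\int f\,du_n\) and
  \(e_n\defeq\int\sum_{s\in S}\abs{f(xs)-f(x)}^2\,du_n(x)\).  The spectral gap
  gives \(\Var_{u_n}f\le C_0e_n\) with \(C_0\) independent of~\(n\).  Average
  the identity \(a_{n+1}-f(x)=(f(x^+)-f(x))+(a_{n+1}-f(x^+))\) over
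  \(x\in X_n\).  Since \(x\mapsto x^+\) is injective and
  \(\abs{X_{n+1}}\le27\abs{X_n}\), we get
  \(\abs{a_{n+1}-a_n}^2\le2e_n+54C_0e_{n+1}\).  Now
  \[
  \Var_{\nu_{n+\theta}}f=(1-\theta)\Var_{u_n}f+\theta\Var_{u_{n+1}}f
  +\theta(1-\theta)\abs{a_{n+1}-a_n}^2
  \]
  yields~\eqref{eq:Poincare} with \(C=55C_0+2\).
\end{proof}

\subsection{Averaging Kasparov cycles}

Let \(N\) be a countable group and put
\[
\Lambda\defeq N\times\bigoplus_{j\in\Z}\Gamma_j,\qquad
G\defeq N\times(\Gamma\wr\Z)=\Lambda\rtimes\Z,
\]
where each \((\Gamma_j,S_j)\) is a copy of \((\Gamma,S)\).  For an operator
\(k\) on a \(\Lambda\)-Hilbert module \(\Hilm\) and a finitely supported
probability measure \(\nu\) on \(\Lambda\), write
\(\nu(k)\defeq\sum\nu(g)\,g(k)\).  We call \(\Hilm\) \emph{diffuse} if
\(\norm{\nu(k)}\to0\) as \(\norm{\nu}_\infty\to0\) for each compact
operator~\(k\).

\begin{lemma}
  \label{lem:average}
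  An even or odd cycle \((\Hilm,F)\) for \(\KK^\Lambda_*(\C,A)\) with diffuse
  \(\Hilm\) represents zero.
\end{lemma}

\begin{proof}
  We may assume that \(F\) is a self-adjoint contraction.  Choose finite sets
  \(\Lambda_1\subseteq\Lambda_2\subseteq\dotsb\) with union \(\Lambda\) such
  that \(\Lambda_j\) commutes with \(\Gamma_j\times\Gamma_{j+1}\).  Consider a
  measure \(\nu=\nu_r\times\nu_t\) on \(\Gamma_j\times\Gamma_{j+1}\).  Since
  variance is subadditive on products, \(\nu\) satisfies~\eqref{eq:Poincare}
  with the same constant and the set \(S_j\cup S_{j+1}\).  This inequality
  expresses the positivity of a finite scalar matrix.  So it holds for
  functions with values in a \(C^*\)-algebra, with \(\abs a^2=a^*a\).  Apply
  it to \(f(g)=g(F)\), whose variance is \(\nu(F^2)-\nu(F)^2\).  We get
  \[
  0\le1-\nu(F)^2\le\nu(k_j),\qquad
  k_j\defeq1-F^2+C\sum_{s\in S_j\cup S_{j+1}}\bigl(s(F)-F\bigr)^2.
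  \]
  Moreover, \(h(\nu(F))-\nu(F)=\nu(h(F)-F)\) for \(h\in\Lambda_j\).  The
  operators \(k_j\) and \(h(F)-F\) are compact.  Hence there is
  \(\varepsilon_j>0\) such that \(\norm{\nu}_\infty\le\varepsilon_j\) implies
  \begin{equation}
    \label{eq:small}
    \norm{1-\nu(F)^2}\le1/j,\qquad
    \norm{h(\nu(F))-\nu(F)}\le1/j\quad\text{for \(h\in\Lambda_j\)}.
  \end{equation}
  We may assume that \((\varepsilon_j)\) decreases.  Choose \(t_j\) with
  \(\norm{\nu_{t_j}}_\infty\le\varepsilon_j\).  In step~\(j\), move \((r,t)\)
  along straight lines from \((t_j,0)\) to \((t_j,t_{j+1})\) and on to
  \((0,t_{j+1})\).  Then \eqref{eq:small} holds throughout, and the final
  measure of step \(j\) is the initial measure of step \(j+1\).

  Subdividing this path finely enough, we obtain compact perturbations
  \(F_0,F_1,\dotsc\) of \(F\) such that \(\norm{F_{i+1}-F_i}\),
  \(\norm{1-F_i^2}\) and \(\norm{h(F_i)-F_i}\) for each \(h\in\Lambda\) tend to
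  zero.  So \(\bigoplus_{i\ge0}F_i\) is a Kasparov cycle on
  \(\bigoplus_{i\ge0}\Hilm\), and \(\bigoplus_{i\ge0}F_{i+1}\) is a compact
  perturbation of it.  Their common class \(y\) satisfies \(y=[F]+y\).
\end{proof}

To apply this to \(\ADir\), let \(X\) be the disjoint union of the sets
\(G/H\) for all finite subgroups~\(H\).  Call a \(G\)-\(C^*\)-algebra
\emph{subinduced} if it embeds equivariantly into \(C_0(X)\otimes D\) for some
\(G\)-\(C^*\)-algebra~\(D\).  This property passes to countable direct sums
and to minimal tensor products with arbitrary algebras.  The next lemma uses
the standard tensor nilpotence argument for thick subcategories.

\begin{lemma}
  \label{lem:subinduced}
  If \(A\) is finite and \(B\) is arbitrary, then \(B\otimes A\) is a retract
  in \(\KK^G\) of a subinduced algebra.
\end{lemma}

\begin{proof}
  View \(C_0(X)\) as the diagonal in \(\Comp(\ell^2X)\), and let
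  \(\iota\colon I\to Q\) be the inclusion, where
  \[
  I\defeq C_0\bigl((0,\infty),\Comp(\ell^2X)\bigr),\quad
  Q\defeq\bigl\{f\in C_0\bigl([0,\infty),\Comp(\ell^2X)\bigr)\bigm|
  f(0)\in C_0(X)\bigr\}.
  \]
  A finite subgroup \(H\) fixes a point of~\(X\).  The corresponding rank-one
  projection gives a \(\KK^H\)-equivalence \(C_0(0,\infty)\to I\), whose
  composite with \(\iota\) factors through the contractible algebra
  \(C_0[0,\infty)\).  So \(\iota\) vanishes in \(\KK^H\).  Inducing to \(G\)
  gives \(1_{C_0(G/H)}\otimes\iota=0\).  The objects \(A\) with
  \(1_A\otimes\iota^{\otimes m}=0\) for some \(m\) form a thick subcategory:
  if \(m'\) and \(m''\) work for two objects in an exact triangle, then
  \(m'+m''\) works for the third.  Hence there is such an \(m\) for
  our~\(A\).

  The nuclear algebra \(R\defeq Q^{\otimes m}/I^{\otimes m}\) consists of
  functions on the boundary of \([0,\infty)^m\).  Restriction to the faces
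  embeds it into a sum of \(m\) copies of \(C_0(X)\otimes Q^{\otimes(m-1)}\),
  so it is subinduced.  The quotient map has an equivariant completely
  positive contractive section: extend \(f\) by
  \(t\mapsto e^{-\tau}f(t_1-\tau,\dotsc,t_m-\tau)\), where \(\tau=\min t_i\).
  Thus we get an exact triangle.  Since
  \(1_{B\otimes A}\otimes\iota^{\otimes m}=0\), it exhibits
  \(B\otimes A\otimes I^{\otimes m}\) as a retract of the suspension of
  \(B\otimes A\otimes R\).  Finally, \(I^{\otimes m}\) is equivalent to
  \(C_0(\R^m)\), and we may use Bott periodicity.
\end{proof}

\begin{theorem}
  \label{the:vanish}
  Let \(\Gamma\) be as in Proposition~\textup{\ref{pro:path}}, let \(N\) be
  any countable group, and let \(G=N\times(\Gamma\wr\Z)\).  Then \(G\) is not
  \(\K\)-finite, and
  \[
  \Ktop_*\bigl(G,\bvr_G(\abs G,B)\bigr)=0=\KK^G_*(\C,B\otimes\ADir)
  \]
  for all \(B\in\KK^G\).  In particular, \(\Psi_B\) is invertible and
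  \(\mu^*_B=0\).  Moreover, \(\K^*(C^*_{\mathrm r}G)=0\).
\end{theorem}

\begin{proof}
  The group \(G\) contains \(\Z^n\) for all \(n\), so it is not \(\K\)-finite
  by Proposition~\ref{pro:FP}(c).

  Let \(A\subseteq C_0(X)\otimes D\) be subinduced and let \(\Hilm\) be a
  \(\Lambda\)-Hilbert module over~\(A\).  Extension of scalars embeds
  \(\Comp(\Hilm)\) equivariantly into a direct sum
  \(\bigoplus_{x\in X}\Comp(\Hilm_x)\).  An element \(k\) of the summand at
  \(x\) satisfies \(\norm{\nu(k)}\le\abs{G_x}\,\norm{\nu}_\infty\norm k\),
  where \(G_x\) is the finite stabiliser.  Hence \(\Hilm\) is diffuse, and
  Lemma~\ref{lem:average} gives
  \[
  \KK^G_*(C_0(G/\Lambda),A)\cong\KK^\Lambda_*(\C,A)=0.
  \]
  Let \(G\) act on \(\R\) through \(G/\Lambda=\Z\).  Then \(C_0(\R)\) is
  \(\KK^G\)-equivalent to the suspension of \(\C\), and it is an equivariantly
  semi-split extension of \(C_0(G/\Lambda)\) by its suspension.  Therefore
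  \(\KK^G_*(\C,A)=0\).

  By Lemma~\ref{lem:subinduced}, each \(B\otimes\ADir_n\) is a retract of a
  subinduced algebra, and so is \(\bigoplus_nB\otimes\ADir_n\).  Thus
  \(\KK^G_*(\C,-)\) vanishes on all of them.  Theorem~\ref{the:main} shows
  that the domain of \(\Psi_B\) is zero.  The exact triangle defining the
  homotopy colimit shows that its target is zero.

  By Voiculescu's theorem, any class in \(\K^*(C^*_{\mathrm r}\Lambda)\) is
  represented by a Fredholm module on a multiple of the regular
  representation.  This Hilbert space is diffuse, as one checks on matrix
  units.  The proof of Lemma~\ref{lem:average} only uses multiples of the
  given representation, so it shows that \(\K^*(C^*_{\mathrm r}\Lambda)=0\).
  The Pimsner--Voiculescu sequence for
  \(C^*_{\mathrm r}G=C^*_{\mathrm r}\Lambda\rtimes\Z\) finishes the proof.
\end{proof}

\end{document}
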